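\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\CB}{C_{\mathcal B}(n)}
\allowdisplaybreaks

\begin{document}
\title[Discretization schemes without It\^o's formula]
{On the convergence of discretization schemes for stochastic evolution
equations, without It\^o's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorems of Gy\"ongy and Millet on explicit
and implicit schemes for stochastic evolution equations with monotone
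operators. It does not use It\^o's formula or assume that a solution
exists, and it yields convergence uniformly in time.
\end{abstract}

\maketitle

\section{Introduction}

Let a separable reflexive Banach space $V$ be continuously and densely
embedded in a Hilbert space $H$, and let
$V\hookrightarrow H\hookrightarrow V^*$ be the resulting normal triple.
We consider the equation
\begin{equation}\label{u}
u_t=u_0+\int_0^tA_s(u_s)\,ds+\sum_{j=1}^r\int_0^tB^j_s(u_s)\,dW^j_s,
\qquad t\in[0,T],
\end{equation}
where $W$ is an $r$-dimensional Wiener process, and the random operators
$A_s:V\to V^*$ and $B_s:V\to H^r$ form a monotone and coercive pair. A
typical drift is the $p$-Laplacian on $V=W^{1,p}_0(D)$, with $H=L^2(D)$.

The deterministic theory of such equations can be found in \cite{L}. The
stochastic theory is due to Pardoux \cite{P} and to Krylov and Rozovskii
\cite{KR}. Gy\"ongy and Millet \cite{GM} proved the convergence of three
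schemes for \eqref{u}: an explicit space-time scheme, an implicit time
scheme and an implicit space-time scheme. They require no regularity of
the solution and no compactness of the embedding, and their coercivity
constant $\lambda(t)$ may degenerate.

The proof in \cite{GM} derives an equation for a weak limit of the
approximations and applies to it It\^o's formula for $|\cdot|_H^2$ in a
normal triple \cite{KR,GK}. The limit is then identified by a
minimization theorem. It\^o's formula supplies the energy equality, the
continuity of the paths and uniqueness, and it is the deepest ingredient.
It is also used in the later work \cite{GSS} on tamed schemes and in the
alternative existence proof of \cite{MSS}. Krylov \cite{K} found a short
proof of the formula when $V$ is a Hilbert space; the lack of one for
Banach spaces is pointed out in both \cite{K} and \cite{MSS}.

In this paper we never compute the energy of the weak limit $v$. We
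compare the scheme with a finite-dimensional version of the process $y$
given by
\begin{equation}\label{idea}
dy_t=\mu\,\lambda(t)\,(v_t-y_t)\,dt+g_t\,dW_t ,
\end{equation}
where $g$ approximates the weak limit of the diffusion coefficients. For
large $\mu$, the process $y$ is close to $v$. Its drift may be large, but
it points from $y$ towards $v$, and so it enters the comparison with a
favourable sign. The outcome is a single inequality, \eqref{main} below,
valid at stopping times for all three schemes. At time $T$ it identifies
the nonlinear terms. At deterministic times it shows that the
approximations form a Cauchy sequence. At an exit time it shows that
their limit has continuous paths. From stochastic calculus we need only
the isometry of stochastic integrals.

Several ingredients are borrowed. For $g=0$ and $\lambda=1$, equation
\eqref{idea} is the time regularization of Landes \cite{La}; a similar
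device is used for parabolic variational inequalities in
\cite[Chapter 2]{L}. Comparison with It\^o test processes is the basis of
the theory of stochastic variational inequalities; see, e.g., \cite{GT},
and \cite{BO} for numerical schemes. The a priori estimates are those of
\cite{GM}, and the identification ends with Minty's classical argument, as
in \cite{P,KR}. Our contribution is to show that the test process
\eqref{idea} can replace It\^o's formula, and to treat the three schemes
at once.

The assumptions and theorems are stated in Section 2, where we also
correct one point in the wording of \cite[Theorem 2.10]{GM}. Section 3
contains the proofs. The Appendix contains the standard verification that
the implicit schemes are well defined, and the example which makes the
correction necessary. The letter $C$ stands for various constants
independent of the discretization.

\section{Description of the results}

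The stochastic basis $(\Omega,\cF,(\cF_t)_{t\ge0},P)$ satisfies the usual
conditions, and $W$ is an $(\cF_t)$-Wiener process. We write $|\cdot|$ and
$(\cdot,\cdot)$ for the norm and inner product of $H$ or $H^r$, and
$\la\cdot,\cdot\ra$ for the duality between $V^*$ and $V$. We abbreviate
$\sum_j\int b^j\,dW^j$ to $\int b\,dW$. Let $p\in[2,\infty[$ and
$q=p/(p-1)$. For each $x\in V$, the processes $A_\cdot(x)$ and
$B_\cdot(x)$ are measurable and adapted.

The following assumptions of \cite{GM} are in force throughout. There are
a constant $\alpha\geq1$ and integrable functions $\lambda>0$ and
$K_1,\bar K_1,K_2\ge0$ on $]0,T]$ such that (C1)--(C4) hold almost surely,
for all $t\in\,]0,T]$ and $x,y,z\in V$.
\medskip

{\bf (C1)} ({\it Monotonicity})
$2\la A_t(x)-A_t(y),x-y\ra+|B_t(x)-B_t(y)|^2\le0$.
\smallskip

{\bf (C2)} ({\it Coercivity})
$2\la A_t(x),x\ra+|B_t(x)|^2+\lambda(t)|x|_V^p\le K_1(t)|x|^2+\bar K_1(t)$.
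\smallskip

{\bf (C3)} ({\it Hemicontinuity})
$\la A_t(x+\theta y),z\ra\to\la A_t(x),z\ra$ as $\theta\to0$.
\smallskip

{\bf (C4)} ({\it Growth})
$|A_t(x)|_{V^*}^q\le\alpha\lambda^q(t)|x|_V^p+\lambda^{q-1}(t)K_2(t)$.
\smallskip

{\bf (C5)} The initial value $u_0\in L^2(\Omega;H)$ is $\cF_0$-measurable.
\medskip

Let $\cV$, $\cV^*$ and $\cH$ be the spaces of measurable, not necessarily
adapted, processes with values in $V$, $V^*$ and $H^r$ respectively,
normed by
\[
\|x\|_{\cV}^p=E\!\int_0^T\!|x_t|_V^p\lambda\,dt,\quad
\|a\|_{\cV^*}^q=E\!\int_0^T\!|a_t|_{V^*}^q\lambda^{1-q}dt,\quad
\|b\|_{\cH}^2=E\!\int_0^T\!|b_t|^2dt .
\]
They are reflexive, and $\cV^*$ is the dual of $\cV$ under
$E\int_0^T\la a_t,x_t\ra\,dt$. The space $\cV$ is continuously embedded in
$L^2(\lambda\,dt\times P;H)$. Its adapted elements form the closed
subspace denoted by $\mathcal L^p_V(\lambda)$ in \cite{GM}. For adapted
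elements of these spaces we take progressively measurable versions.

Being monotone and hemicontinuous, $-A_t$ is continuous from $V$ to $V^*$
with its weak topology \cite[Proposition 26.4]{Z}. By (C1) and (C4), $B_t$
is continuous. Hence for $x\in\cV$ the processes $A(x)=(A_t(x_t))$ and
$B(x)=(B_t(x_t))$ are measurable. Conditions (C4), (C1) and (C2) give, in
this order,
\begin{equation}\label{growth}
\begin{gathered}
\|A(x)\|_{\cV^*}^q\le\alpha\|x\|_{\cV}^p+C,\\
\|B(x)-B(0)\|_{\cH}^2\le2\|A(x)-A(0)\|_{\cV^*}\|x\|_{\cV},\qquad
\|B(0)\|_{\cH}\le C.
\end{gathered}
\end{equation}

\begin{Def}
A solution of \eqref{u} is an adapted process $u$ with continuous paths in
$H$, which belongs to $\cV$ and satisfies \eqref{u} almost surely when
tested against $z$, for every $t\in[0,T]$ and $z\in V$.
\end{Def}

The next result, Theorem 2.4 of \cite{GM}, will be proved together with
the convergence of the schemes.

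\begin{Th}\label{exist}
Equation \eqref{u} has exactly one solution $u$.
\end{Th}

Let $V_1\subset V_2\subset\cdots$ be finite-dimensional subspaces of $V$
with dense union. Given an $H$-orthonormal basis $(e_k)$ of $V_n$, put
\[
\Pi_nz=\sum_k\la z,e_k\ra e_k\quad(z\in V^*),\qquad
\CB=\sum_k|e_k|_V^2 .
\]
This is the setting (H1)--(H3) of \cite{GM}, since (H2) forces this formula
for $\Pi_n$. To include discretization in time only, we allow $n=\infty$,
with $V_\infty=V$ and $\Pi_\infty$ the identity. In all cases
$\la\Pi_nz,x\ra=\la z,x\ra$ for $z\in V^*$ and $x\in V_n$.

For $m\ge1$ set $\delta=T/m$, $t_i=i\delta$, $I_i=\,]t_{i-1},t_i]$ and
$\lambda_i=\int_{I_i}\lambda\,dt$. Let $\kappa(t)=t_i$ on $I_i$ and
$\kappa(0)=0$. The delayed average of $b\in\cH$ is
\[
Sb=0\ \text{ on }I_1,\qquad
Sb=\frac1\delta\int_{I_{i-1}}b_s\,ds\ \text{ on }I_i,\quad 2\le i\le m.
\]
By Jensen's inequality,
\begin{equation}\label{S}
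\int_0^{t_k}|Sb|^2\,dt\le\int_0^{t_k}|b|^2\,dt
\quad\text{for all $k$, almost surely.}
\end{equation}
Thus $S$ and its adjoint $S^*$, which averages over the next interval, are
contractions of $\cH$. Both converge strongly to the identity as
$m\to\infty$, because they do so on the dense subspace
$C([0,T];L^2(\Omega;H^r))$.

Each scheme produces $\cF_{t_i}$-measurable values $U_{t_i}$, whose
dependence on $(n,m)$ we suppress. We consider the two step processes
\[
U_t=U_{\kappa(t)},\qquad U^-_t=U_{t_i}\ \text{ for }t\in[t_i,t_{i+1}[ ,
\]
and the increments
\[
D_i=\Pi_n\int_{I_i}A_s(U_{t_i})\,ds,\qquad
M_i=\Pi_n\int_{I_i}SB(U)\,dW .
\]
Note that $M_1=0$, and that the only value of $U$ entering $M_i$ is
$U_{t_{i-1}}$.

\subsection{The explicit scheme}
For $n<\infty$, the scheme $u^n_m$ of \cite{GM} is
\begin{equation}\label{explicit}
U_{t_0}=U_{t_1}=\Pi_nu_0,\qquad
U_{t_i}=U_{t_{i-1}}+D_{i-1}+M_i,\quad 2\le i\le m .
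\end{equation}
If $p=2$, then $U_{t_i}$, $D_i$ and $M_i$ belong to $L^2(\Omega;V_n)$, by
\eqref{growth} and induction.

\begin{Th}\label{Texp}
Assume $p=2$ and $\lambda\le1$. Let $n,m\to\infty$ with $\CB/m\to0$. Then
$U$ and $U^-$ converge weakly to $u$ in $\cV$, and
\begin{equation}\label{strong}
\sup_{t\le T}E|U_t-u_t|^2\to0,\qquad
\sup_{t\le T}|U_t-u_t|\to0\ \text{ in probability.}
\end{equation}
\end{Th}

\subsection{The implicit schemes}
The schemes $u^m$ (for $n=\infty$) and $u^{n,m}$ (for $n<\infty$) of
\cite{GM} are
\begin{equation}\label{implicit}
U_{t_0}=\Pi_nu_0,\qquad U_{t_i}=U_{t_{i-1}}+D_i+M_i,\quad1\le i\le m .
\end{equation}
Since $u_0$ need not lie in $V$, for these schemes we follow \cite{GM} and
redefine $U^-$ to be $0$ on $[0,t_1[$.

\begin{Th}\label{Timp}
Let $p\in[2,\infty[$.

(i) There is $m_0$ such that for $m\ge m_0$ and $1\le n\le\infty$,
equations \eqref{implicit} have a unique solution with $\cF_{t_i}$-measurable
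$U_{t_i}\in L^p(\Omega;V_n)$, $1\le i\le m$.

(ii) Let $m\to\infty$, and either $n=\infty$ or $n\to\infty$. Then $U$
converges weakly to $u$ in $\cV$, and \eqref{strong} holds.

(iii) Along such a sequence, $U^-$ converges weakly to $u$ in $\cV$ if and
only if it is bounded in $\cV$. It is bounded if
$\lambda_{i+1}\le C\lambda_i$ for all $m$ and $i<m$, for instance if
$\lambda$ is constant or $\lambda(t)=ct^\gamma$ with $\gamma>-1$.
\end{Th}

These are Theorems 2.8--2.10 of \cite{GM}, with two differences. First,
\eqref{strong} strengthens the conclusion $E|U_T-u_T|^2\to0$ obtained
there. Second, \cite[Theorem 2.10]{GM} asserts the weak convergence of
$U^-$ without restriction, whereas its proof
\cite[Proposition 3.6]{GM} establishes that of $U$. For general $\lambda$
the assertion about $U^-$ is false, because $U^-$ can be unbounded in
$\cV$ (Example \ref{counter}). Part (iii) gives it in every case in which
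it is true.

\section{Proof of the results}

Put $\Lambda(t)=\int_0^t\lambda\,ds$. Since $\lambda>0$, both $\Lambda$ and
its inverse are absolutely continuous. In the time variable $\Lambda(t)$,
the space $\cV$ becomes the unweighted space
$L^p(0,\Lambda(T);L^p(\Omega;V))$.

\subsection{A one-step inequality and uniqueness}
We start with the familiar estimate for one implicit Euler step.

\begin{lem}\label{step}
Let $s<t$ and $n\le\infty$. Let $\xi\in L^2(\Omega;H)$ be
$\cF_s$-measurable, let $a\in\cV^*$, and let $b\in\cH$ be adapted. Suppose
that
\[
\zeta=\Pi_n\Big(\xi+\int_s^ta_\sigma\,d\sigma+\int_s^tb\,dW\Big)
\]
belongs to $L^p(\Omega;V)$. Then for every $\Gamma\in\cF_s$,
\[
E\,1_\Gamma\big(|\zeta|^2-|\xi|^2\big)\le
E\,1_\Gamma\int_s^t\big[2\la a_\sigma,\zeta\ra+|b_\sigma|^2\big]\,d\sigma .
\]
\end{lem}

\begin{proof}
With $h=\xi+\int_s^tb\,dW$ we have
$|\zeta|^2=(h,\zeta)+\int_s^t\la a_\sigma,\zeta\ra\,d\sigma$. Now use
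$2(h,\zeta)\le|h|^2+|\zeta|^2$ and the isometry
$E1_\Gamma|h|^2=E1_\Gamma(|\xi|^2+\int_s^t|b_\sigma|^2d\sigma)$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{exist}]
Let $u,u'$ be solutions, $w=u-u'$ and $a=A(u)-A(u')$. The set of $t$ with
$w_t\in L^p(\Omega;V)$ has full measure and contains $0$. For $s<t$ in this
set, Lemma \ref{step} with $n=\infty$ and (C1) give
\[
E|w_t|^2-E|w_s|^2\le2E\int_s^t\la a_\sigma,w_t-w_\sigma\ra\,d\sigma .
\]
This inequality keeps its form in the time variable $\Lambda(t)$, with
$a/\lambda$ in place of $a$. So we may suppose $\lambda=1$. Extend $w$ and
$a$ by zero to negative times, take $s=t-h$ and integrate over
$t\in[0,t']$. By H\"older's inequality,
\[
\frac1h\int_{t'-h}^{t'}E|w_t|^2\,dt\le
2\|a\|_{\cV^*}\sup_{0\le\sigma\le h}\|w-w_{\cdot-\sigma}\|_{\cV}.
\]
The right side tends to $0$ with $h$, by continuity of translations in
$L^p$. Hence $E|w_{t'}|^2=0$ for almost all $t'$, and $w=0$ by continuity
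of the paths.
\end{proof}

\subsection{A priori estimates}
From now on $(n,m)$ runs through a sequence as in Theorem \ref{Texp} or
Theorem \ref{Timp}(ii), of which we may discard finitely many terms. For
all three schemes define
\begin{equation}\label{X}
X_t=\Pi_n\Big(u_0+\int_0^{\kappa(t)}A(U)\,ds
+\int_0^{\kappa(t)}SB(U)\,dW\Big).
\end{equation}
Then $X=U$ for the implicit schemes, and $X=U+D_i$ on $I_i$ for the
explicit one.

By a {\it test process} we mean a process
\[
y_t=y_0+\int_0^tf_s\,ds+\int_0^tg\,dW,
\]
where $y_0$, $f/\lambda$ and the $g^j$ are bounded, adapted and take values
in one space $V_N$, $N<\infty$, and $g$ is a step process on a
deterministic partition. It has continuous paths in $V_N$, and
$\sup_t|y_t|_V$ is at most a constant times $1+\sup_{t\le T}|W_t|$. By
dominated convergence, $y_\kappa=(y_{\kappa(t)})$ satisfies
\begin{equation}\label{ykappa}
E\sup_t|y_{\kappa(t)}-y_t|_V^p\to0\quad\text{as }m\to\infty .
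\end{equation}

Let $n\ge N$, and let $\tau$ be a stopping time with values in
$\{t_0,\dots,t_m\}$. Apply Lemma \ref{step} on $I_i$ with
$\xi=(X-y)_{t_{i-1}}$, $\zeta=(X-y)_{t_i}$ and $\Gamma=\{\tau>t_{i-1}\}$.
Summing over $i$, we get
\begin{equation}\label{compare}
E|X_\tau-y_\tau|^2\le E|u_0-y_0|^2
+E\int_0^\tau\big[2\la A(U)-f,X-y_\kappa\ra+|SB(U)-g|^2\big]\,dt .
\end{equation}

\begin{lem}\label{apriori}
The processes $U$, $A(U)$ and $B(U)$ are bounded in $\cV$, $\cV^*$ and
$\cH$ respectively. Moreover,
\[
\|X-U\|_{\cV}\to0,\qquad \eta:=\sum_{i=1}^mE|X_{t_i}-U_{t_i}|^2\to0 .
\]
\end{lem}

\begin{proof}
For all three schemes $\eta=E\int_0^T\la A(U),X-U\ra\,dt$, because
\[
\int_{I_i}\la A(U),X-U\ra\,dt=\la D_i,X_{t_i}-U_{t_i}\ra
=|X_{t_i}-U_{t_i}|^2 .
\]
Take $y=0$ and $\tau=t_k$ in \eqref{compare}. Using \eqref{S}, (C2) and
$E|U_t|^2\le2E|X_t|^2+2\eta$, we find
\[
E|X_{t_k}|^2+E\int_0^{t_k}|U_t|_V^p\lambda\,dt\le
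C(1+\eta)+2\sum_{i=1}^kE|X_{t_i}|^2\int_{I_i}K_1\,dt .
\]
For large $m$ we have $\max_i\int_{I_i}K_1\,dt\le1/4$, and the discrete
Gronwall lemma gives
\begin{equation}\label{gronwall}
\|U\|_{\cV}^p\le C(1+\eta).
\end{equation}
In view of \eqref{growth}, this settles the implicit case, where $X=U$.

In the explicit case put $\rho=\delta\,\CB$, so that $\rho\to0$. Since
$|\Pi_nz|_V\le\CB|z|_{V^*}$ and $\lambda_i\le\delta$, the Cauchy--Schwarz
inequality yields
\[
\|X-U\|_{\cV}^2=\sum_i\lambda_iE|D_i|_V^2
\le\CB^2\sum_i\lambda_i^2\,E\int_{I_i}|A(U)|_{V^*}^2\lambda^{-1}dt
\le\rho^2\|A(U)\|_{\cV^*}^2 .
\]
Therefore $\eta\le\rho\|A(U)\|_{\cV^*}^2\le C\rho(1+\eta)$, by
\eqref{growth} and \eqref{gronwall}. As $\eta$ is finite, it tends to $0$,
and the other assertions follow.
\end{proof}

\subsection{Convergence of the schemes}
The next lemma constructs the process announced in \eqref{idea}. It gives
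no bound on the drift $f$. The last, one-sided, inequality takes the place
of such a bound.

\begin{lem}\label{track}
Let $v\in\cV$ and $b\in\cH$ be any adapted processes, and let $\eps>0$.
There is a test process $y$ such that
\[
E|u_0-y_0|^2\le\eps,\quad\|g-b\|_{\cH}\le\eps,\quad
\|y-v\|_{\cV}\le\eps,\quad E\int_0^T(f,y-v)^+\,dt\le\eps .
\]
\end{lem}

\begin{proof}
Since $\bigcup_NV_N$ is dense in $H$, we can choose $y_0$ and $g$ satisfying
the first two inequalities. Put $G=y_0+\int_0^\cdot g\,dW$ and
$h=v-G\in\cV$. For $\mu>0$ and $z\in\cV$ let
\[
(J_\mu z)_t=\mu\int_0^te^{-\mu(\Lambda(t)-\Lambda(s))}z_s\,\lambda(s)\,ds .
\]
In the time variable $\Lambda(t)$, this is convolution with the probability
density $\mu e^{-\mu\sigma}1_{\sigma>0}$. Hence $J_\mu$ is a contraction of
$\cV$, and we can fix $\mu$ so large that $\|J_\mu h-h\|_{\cV}\le\eps/2$.
Next choose a bounded adapted process $z$ with values in some $V_N$, so
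close to $h$ in $\cV$ that
\[
\|z-h\|_{\cV}\le\eps/2,\qquad \mu\,E\int_0^T|z-h|^2\lambda\,dt\le\eps .
\]
Then $y=G+J_\mu z$ is a test process with $f=\mu\lambda(z-J_\mu z)$, and
$y-v=J_\mu z-h$ has norm at most $\eps$ in $\cV$. Finally, the inequality
$4(x,x')\le|x+x'|^2$ gives
\[
(f,y-v)=\mu\lambda\,(z-J_\mu z,\,J_\mu z-h)\le\tfrac14\mu\lambda|z-h|^2 .
\qedhere
\]
\end{proof}

\begin{prop}\label{sub}
There are a solution $u$ of \eqref{u} and a subsequence along which $U$
converges weakly to $u$ in $\cV$ and \eqref{strong} holds.
\end{prop}

\begin{proof}
By Lemma \ref{apriori}, along a subsequence,
\[
U\rightharpoonup v\ \text{ in }\cV,\qquad
A(U)\rightharpoonup a\ \text{ in }\cV^*,\qquad
B(U)\rightharpoonup b\ \text{ in }\cH .
\]
Since $S^*$ tends strongly to the identity, also $SB(U)\rightharpoonup b$,
so $b$ is adapted. For $\sigma>0$, the processes adapted to
$(\cF_{t+\sigma})$ form a closed subspace of $\cV$, which contains $U$ once
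$\delta\le\sigma$, and hence contains $v$. By right continuity of the
filtration, $v$ is adapted.

For $\eps\in\,]0,1]$ let $y=y^\eps$ be given by Lemma \ref{track}. Below,
$C$ does not depend on $\eps$, and $o(1)$ tends to zero along the
subsequence for fixed $\eps$, uniformly in $\tau$. We split the drift term
in \eqref{compare} as
\begin{align*}
\la A(U)-f,X-y_\kappa\ra={}&\la A(U)-a,U-v\ra+\la a-f,U-v\ra\\
&+\la A(U),v-y\ra+(f,y-v)\\
&+\la A(U)-f,\,X-U+y-y_\kappa\ra .
\end{align*}
After applying $E\int_0^\tau$, the second line is at most $C\eps$ by Lemmas
\ref{apriori} and \ref{track}. The third is $o(1)$ by Lemma \ref{apriori}
and \eqref{ykappa}. For the diffusion term write
$SB(U)-g=S(B(U)-b)+(Sb-g)$. Since $\|Sb-g\|_{\cH}\le\eps+o(1)$ and $B(U)$
is bounded in $\cH$, inequality \eqref{S} gives
\[
E\int_0^\tau|SB(U)-g|^2\,dt\le E\int_0^\tau|B(U)-b|^2\,dt+C\eps+o(1).
\]
Setting $Q=2\la A(U)-a,U-v\ra+|B(U)-b|^2$, we arrive at
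\begin{equation}\label{main}
E|X_\tau-y_\tau|^2\le E\int_0^\tau Q\,dt
+2E\int_0^\tau\la a-f,U-v\ra\,dt+C\eps+o(1).
\end{equation}
We use this inequality with three choices of $\tau$.
\smallskip

{\it Step 1: the terminal time.} For $\tau=T$, the second integral in
\eqref{main} tends to $0$ by weak convergence. The left side is
non-negative and $\eps$ is arbitrary, so $\liminf E\int_0^TQ\,dt\ge0$. Let
$z\in\cV$. Integrate (C1) for the pair $U,z$, and expand around $v$, $a$
and $b$. The mixed terms tend to $0$ by weak convergence, so that
\[
E\int_0^TQ\,dt+E\int_0^T\big[2\la a-A(z),v-z\ra+|b-B(z)|^2\big]\,dt\le o(1).
\]
Hence the second expectation is non-positive for every $z\in\cV$. The
choice $z=v$ gives $b=B(v)$. The choice $z=v-\theta w$, with $w\in\cV$ and
$\theta>0$, gives $E\int_0^T\la a-A(v-\theta w),w\ra\,dt\le0$. By (C3), (C4)
and dominated convergence we can let $\theta\to0$. As $w$ is arbitrary,
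$a=A(v)$. Condition (C1) now says that $Q\le0$, so $Q$ can be dropped from
\eqref{main}.
\smallskip

{\it Step 2: deterministic times.} The set
$\{1_{[0,t]}(a-f):t\in[0,T]\}$ is compact in $\cV^*$, being a continuous
image of $[0,T]$. Hence $E\int_0^t\la a-f,U-v\ra\,ds\to0$ uniformly in $t$.
Taking $\tau=\kappa(t)$ in \eqref{main} and using \eqref{ykappa}, we get
\[
\limsup\,\sup_tE|X_t-y^\eps_t|^2\le C\eps .
\]
Since $y^\eps$ does not depend on $(n,m)$, the processes $X$ form a Cauchy
sequence for the norm $\sup_t(E|X_t|^2)^{1/2}$. By Lemma \ref{apriori}, $X$
and $U$ therefore converge strongly in $L^2(\lambda\,dt\times P;H)$,
necessarily to $v$. It follows that
\begin{equation}\label{abs}
E\int_0^T|\la\varphi,U-v\ra|\,dt\to0\quad\text{for every }\varphi\in\cV^* .
\end{equation}
Indeed, this is clear when $\varphi/\lambda$ is a bounded $H$-valued
process. Such $\varphi$ are dense in $\cV^*$, and $U$ is bounded in $\cV$.
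\smallskip

{\it Step 3: an exit time.} Given $\theta>0$, let $\tau$ be the first $t_i$
with $|X_{t_i}-y^\eps_{t_i}|>\theta$, or $T$ if there is none. By
\eqref{main}, \eqref{abs}, Chebyshev's inequality and \eqref{ykappa},
\[
\limsup P\Big(\sup_t|X_t-y^\eps_t|>2\theta\Big)\le C\eps\,\theta^{-2}.
\]
Thus $\lim_{\eps\to0}\limsup d(X,y^\eps)=0$ for the metric
$d(x,x')=E(1\wedge\sup_t|x_t-x'_t|)$. By the triangle inequality, the
continuous adapted processes $y^\eps$ are Cauchy for $d$ as $\eps\to0$.
Their limit $u$ is a continuous adapted $H$-valued process, and
$d(X,u)\to0$. By Step 2, $\sup_tE|X_t-u_t|^2\to0$ and $u=v$ almost
everywhere. Since $E\sup_t|X_t-U_t|^2\le\eta\to0$, we have proved
\eqref{strong}.
\smallskip

It remains to check the equation. Fix $t$ and $z\in V_N$. For $n\ge N$,
\eqref{X} gives
\[
(X_t,z)=(u_0,z)+\int_0^{\kappa(t)}\la A(U),z\ra\,ds
+\sum_{j=1}^r\int_0^{\kappa(t)}\big((SB(U))^j,z\big)\,dW^j .
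\]
By Step 1, $1_{[0,\kappa(t)]}A(U)\rightharpoonup1_{[0,t]}A(u)$ in $\cV^*$
and $1_{[0,\kappa(t)]}SB(U)\rightharpoonup1_{[0,t]}B(u)$ in $\cH$. The
Lebesgue and stochastic integrals are bounded linear maps into
$L^1(\Omega)$, from $\cV^*$ and from the adapted part of $\cH$ respectively.
They are therefore weakly continuous, and we obtain \eqref{u} tested against
$z$. By density the same holds for every $z\in V$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{exist}, \ref{Texp} and \ref{Timp}(ii), (iii)]
Proposition \ref{sub}, applied to an implicit scheme, shows that a solution
exists. The solution is unique, and the proposition applies to every
subsequence. Hence $U\rightharpoonup u$ and \eqref{strong} hold along the
whole sequence, for all three schemes.

We turn to $U^-$. For the explicit scheme, the inequality
$|x|_V^2\le\CB|x|^2$ on $V_n$ gives
\[
\|U-U^-\|_{\cV}^2\le\delta\,\CB\sum_{i=2}^mE|D_{i-1}+M_i|^2
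\le2\delta\,\CB\big(\eta+\|B(U)\|_{\cH}^2\big)\to0 .
\]
For the implicit schemes, \eqref{strong} and the continuity of $u$ show that
$|U^--u|\to0$ in measure for $\lambda\,dt\times P$. If $U^-$ is bounded in
$\cV$, then $U^-\to u$ in $L^1(\lambda\,dt\times P;H)$ by uniform
integrability. So $u$ is its only weak cluster point in $\cV$, and
$U^-\rightharpoonup u$. Conversely, weakly convergent sequences are bounded.
Finally, if $\lambda_{i+1}\le C\lambda_i$, then
\[
\|U^-\|_{\cV}^p=\sum_{i=1}^{m-1}\lambda_{i+1}E|U_{t_i}|_V^p
\le C\|U\|_{\cV}^p .\qedhere
\]
\end{proof}

\section{Appendix}

As in \cite{GM}, the implicit equations are solved by the Browder--Minty
theorem \cite[Theorem 26.A]{Z}: a monotone hemicontinuous map $R$ from a
separable reflexive Banach space to its dual is onto, provided that
$\la Rx,x\ra/\|x\|\to\infty$ as $\|x\|\to\infty$.

\begin{proof}[Proof of Theorem \ref{Timp}(i)]
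Choose $m_0$ so that $\max_i\int_{I_i}K_1\,dt\le1$ for $m\ge m_0$. By
induction on $i$ and \eqref{growth}, we may assume that
$h=U_{t_{i-1}}+M_i$ is $\cF_{t_i}$-measurable and belongs to
$L^2(\Omega;H)$. For fixed $\omega$, the $i$-th equation reads $Rx=h$ in
$V_n^*$, where $Rx=x-\int_{I_i}A_s(x)\,ds$ for $x\in V_n$. The map $R$ is
hemicontinuous by (C3), (C4) and dominated convergence. By (C1) and (C2),
\[
\la Rx-Rx',x-x'\ra\ge|x-x'|^2,\qquad
2\la Rx,x\ra\ge|x|^2+\lambda_i|x|_V^p-\int_{I_i}\bar K_1\,dt .
\]
So there is exactly one solution $x(\omega)$. Its graph is defined by the
equations $\la Rx-h,z\ra=0$, with $z$ in a countable dense subset of $V_n$,
and so belongs to $\cF_{t_i}\otimes\mathcal B(V_n)$. As $\cF_{t_i}$ is
complete, $x$ is $\cF_{t_i}$-measurable by the measurable projection
theorem. Lastly, $2\la Rx,x\ra=2(h,x)\le|h|^2+|x|^2$ gives
$\lambda_i|x|_V^p\le|h|^2+\int_{I_i}\bar K_1\,dt$, whence
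$x\in L^p(\Omega;V_n)$.
\end{proof}

\begin{Ex}\label{counter}
The boundedness required in Theorem \ref{Timp}(iii) can fail. Take $T=1$,
$p=2$, $H=\ell^2$, $|x|_V^2=\sum_{k\ge1}e^kx_k^2$, and
\[
\lambda(t)=t^{-2}e^{-1/t},\quad (A_t(x))_k=-\lambda(t)e^kx_k,\quad B=0,
\quad u_0=(1/k)_{k\ge1}.
\]
Conditions (C1)--(C5) hold with $\alpha=1$ and $K_1=\bar K_1=K_2=0$. Let
$V_n$ be spanned by the first $n$ coordinate vectors, and let
$m\le n\le\infty$. Since $\lambda_1=e^{-m}$, the $m$-th coordinate of the
implicit approximation $U_{t_1}$ is $1/(2m)$. Since
$\lambda_2=e^{-m/2}-e^{-m}$,
\[
\|U^-\|_{\cV}^2\ge\lambda_2|U_{t_1}|_V^2\ge\frac{e^{m/2}-1}{4m^2}\to\infty .
\]
\end{Ex}

\begin{thebibliography}{99}

\bibitem{BO} \v{L}. Ba\v{n}as and M. Ondrej\'at,
Numerical approximation of probabilistically weak and strong solutions of
the stochastic total variation flow, arXiv:2205.01968.

\bibitem{GT} B. Gess and J. M. T\"olle,
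Stability of solutions to stochastic partial differential equations,
arXiv:1506.01230.

\bibitem{GK} I. Gy\"ongy and N. V. Krylov,
On stochastic equations with respect to semimartingales II. It\^o formula
in Banach spaces, {\it Stochastics} {\bf 6} (1982), 153--173.

\bibitem{GM} I. Gy\"ongy and A. Millet,
On discretization schemes for stochastic evolution equations,
{\it Potential Anal.} {\bf 23} (2005), 99--134. Statements are numbered as
in arXiv:math/0611069.

\bibitem{GSS} I. Gy\"ongy, S. Sabanis and D. \v{S}i\v{s}ka,
Convergence of tamed Euler schemes for a class of stochastic evolution
equations, arXiv:1407.7107.

\bibitem{K} N. V. Krylov,
A relatively short proof of It\^o's formula for SPDEs and its applications,
arXiv:1208.3709.

\bibitem{KR} N. V. Krylov and B. L. Rozovskii,
Stochastic evolution equations,
{\it J. Soviet Math.} {\bf 16} (1981), 1233--1277.

\bibitem{La} R. Landes,
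On the existence of weak solutions for quasilinear parabolic
initial-boundary value problems,
{\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 89} (1981), 217--237.

\bibitem{L} J.-L. Lions,
{\it Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non
lin\'eaires}, Dunod, Paris, 1969.

\bibitem{MSS} C. Marinelli, L. Scarpa and U. Stefanelli,
An alternative proof of well-posedness of stochastic evolution equations in
the variational setting, arXiv:2009.09700.

\bibitem{P} E. Pardoux,
{\it \'Equations aux d\'eriv\'ees partielles stochastiques non lin\'eaires
monotones}, Th\`ese, Universit\'e Paris-Sud, 1975.

\bibitem{Z} E. Zeidler,
{\it Nonlinear Functional Analysis and its Applications II/B: Nonlinear
Monotone Operators}, Springer, New York, 1990.

\end{thebibliography}
\end{document}
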